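\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Revivals and Optimal Squeezing of a Quantum Optical Spring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillator whose spring constant depends on the photon number of a quantized source shows collapses followed by incomplete revivals. We show that switching the same coupling, without changing its sign, makes the revivals exact. After any collapse, $N$ impulses of the coupling restore the ground state for any $N$ chosen photon numbers, and $N$ is optimal. For a coherent source with mean photon number $\bar n$, the number of impulses required grows as $\sqrt{\bar n}$. With $6(N+1)$ impulses the entire evolution, back reaction included, is reversed for every state of the oscillator. On-off switching at any fixed coupling strength also achieves this. No coupling of finite duration gives a revival for all photon numbers at once. We also find the exact limit on squeezing by $K$ impulses. For a coherent source it is $1/\sum_{k\le K}(\bar n^k/k!)$ times the vacuum variance.
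\end{abstract}

\maketitle

\section{Introduction}

Changing the frequency of an oscillator is one of the oldest ways to squeeze its motion \cite{jump}. Rai and Agarwal \cite{rai} asked what happens when the change is caused by a quantized field. In their quantum optical spring every photon number sets its own frequency. The survival probability of the ground state and the position variance then collapse and revive, and the oscillator becomes entangled with the field. The interaction, $a^\dagger a\,x^2$, is that of a membrane at a node or antinode of a cavity mode \cite{thompson}. Later work described the states it generates \cite{shi}, obtained the collapse and revival times \cite{machado}, and added a linear coupling and a drive \cite{medina}.

The revivals in these studies are incomplete, and they degrade as time goes on \cite{machado}. In cavity QED the remedy is an echo, in which a pulse on the atom changes the sign of the interaction \cite{echo}. No unitary pulse can change the sign of the positive operator $a^\dagger a\,x^2$. Two-pulse echoes are known for ensembles of parametrically kicked oscillators \cite{merlin}, and there are pulses that reverse one given quadratic Hamiltonian \cite{lv}. Here, however, a single sequence must undo a different Hamiltonian for each photon number. We show that the coupling of Ref.~\cite{rai} can do this by itself if it is switched more than once. We determine the number of impulses needed and the best squeezing that a given number allows. No rotating wave or weak coupling approximation is made.

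Our method belongs to the family of polynomial pulse designs \cite{qsp}. Rossi \emph{et al.} \cite{rossi} extended these to products of SU(1,1) boosts. Fong and Lau \cite{fong} used interpolation at integer boson numbers to obtain exact gates with a driven qubit. For the spring the elementary step is a shear of fixed sign. The relevant factorization is then the classical one of Potapov and de Branges for canonical systems \cite{canon}. That factorization and the extremal property of orthogonal polynomials \cite{szego} are borrowed tools. The new results are marked (R1)--(R4).

Section II sets up the model and identifies the transformations that impulses can produce. Section III treats revivals, and Sec.~IV squeezing. Section V shows how far the back reaction can be undone. Two constructions are carried out in the appendices.

\section{MODEL FOR THE SWITCHED SPRING}

In units $\hbar=m=\omega=1$ the Hamiltonian is
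\begin{equation}
H(t)=H_0+\tfrac12\mu(t)\,a^\dagger a\,x^2,\qquad H_0=\tfrac12(p^2+x^2).
\label{H}
\end{equation}
The coupling $\mu(t)\ge0$ acts for $0\le t\le T$. It consists of a bounded part and finitely many impulses $g\,\delta(t-\theta)$ with $g>0$, which we call kicks. Its area is $G=\int\mu\,dt$. Reference \cite{rai} is the case of constant $\mu$.

The photon number $n$ is conserved, and we denote its distribution by $\rho_n$. In the interaction picture with respect to $H_0$, the oscillator evolves in the branch $n$ by a unitary $U_n$. With $b=(x+ip)/\sqrt2$,
\begin{equation}
U_n^\dagger bU_n=\alpha(n)\,b+\beta(n)\,b^\dagger .
\end{equation}
We replace $n$ by a complex variable $\lambda$ and write $f^*(\lambda)=\overline{f(\bar\lambda)}$. The Heisenberg equations become $\dot M=\lambda\mu(t)Z(t)M$, with $M=1$ initially and
\begin{equation}
M=\begin{pmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{pmatrix},\quad
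Z=-\frac i2\begin{pmatrix}1&w\\-\bar w&-1\end{pmatrix},\quad w=e^{2it}.
\end{equation}
It follows that
\begin{equation}
\alpha\alpha^*-\beta\beta^*=1,\qquad \alpha(0)=1,\qquad\beta(0)=0,
\label{det}
\end{equation}
and that $\alpha'(0)=-iG/2$. Since $Z^2=0$, a kick multiplies $M$ on the left by $1+g\lambda Z(\theta)$. Hence $K$ kicks give polynomials $\alpha,\beta$ of degree at most $K$. Only $\theta$ modulo $\pi$ matters, so any $K$ kicks fit into a time $K\pi$.

If the oscillator starts in its ground state, each branch is a squeezed vacuum. The survival probability and the variance of $x$ in units of its vacuum value are
\begin{eqnarray}
P_0&=&\sum_n\rho_n\,[1+|\beta(n)|^2]^{-1/2},\label{P0}\\
V_x&=&\sum_n\rho_n|E(n)|^2,\quad E=\alpha e^{-iT}+\beta^*e^{iT}.\label{Vx}
\end{eqnarray}
For constant $\mu$ one has, with $\omega_n=\sqrt{1+\mu n}$,
\begin{eqnarray}
|\beta(n)|&=&\frac{\mu n}{2\omega_n}|\sin\omega_nT|,\nonumber\\
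|E(n)|^2&=&\cos^2\omega_nT+\omega_n^{-2}\sin^2\omega_nT,
\label{const}
\end{eqnarray}
which reproduces the formulas of Ref.~\cite{rai}. For a coherent source the phases $2\omega_nT$ of neighboring branches near $\bar n$ first realign at the revival time $t_r=2\pi\omega_{\bar n}/\mu$.

We need the converse, which passes from polynomials to kicks. Call a polynomial \emph{stable} if it has no zeros in $\mathrm{Im}\,\lambda\ge0$. The factorization theorem \cite{canon} takes the following form, proved in Appendix A.

\smallskip
\noindent(F) \emph{If the polynomials $\alpha,\beta$ satisfy Eq.~(\ref{det}) and $\alpha$ is stable of degree $K$, they are produced by $K$ kicks. At fixed $K$, the areas $g$ and phases $w$ of these kicks depend continuously on $\alpha,\beta$.}
\smallskip

We use (F) in two ways.

(a) \emph{Every polynomial $\beta$ of degree at most $K$ with $\beta(0)=0$ is produced by at most $K$ kicks.} Indeed, $1+\beta\beta^*$ is positive on the real axis. We take $\alpha=\prod_\zeta(1-\lambda/\zeta)$, where $\zeta$ runs over its zeros in the lower half plane.

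(b) \emph{Every stable $E$ of degree $K\ge1$ with $E(0)=1$ equals $\alpha+\beta^*$ for some $K$ kicks.} Since $E$ and $E^*$ have no common zero, there are polynomials $X,Y$ of degree below $K$ with $EX+E^*Y=1$. They are unique and depend continuously on $E$. Then $F_0=Y+X^*$ solves
\begin{equation}
EF_0^*+E^*F_0=2 .
\label{bez}
\end{equation}
So does $F=F_0-i[\mathrm{Im}F_0(0)]E$, and $F(0)=1$. The pair
\begin{equation}
\alpha=\tfrac12(E+F),\qquad\beta^*=\tfrac12(E-F)
\end{equation}
therefore satisfies Eq.~(\ref{det}), and $\alpha$ has degree $K$. The function $F/E$ is analytic and bounded in the closed upper half plane, with real part $|E|^{-2}$ on the real axis. Its real part is thus nonnegative throughout, and $\alpha=E(1+F/E)/2$ is stable.

\section{QUANTUM DYNAMICS: EXACT REVIVALS}

Let an arbitrary coupling act until a time $t_0$ and produce the coefficients $\alpha_0,\beta_0$. This includes the collapse of Ref.~\cite{rai} at any stage. Choose a set $S$ of $N$ positive photon numbers. After further kicks with coefficients $\alpha,\beta$, the total coefficient of $b^\dagger$ is $\alpha\beta_0+\beta\alpha_0^*$. The branch $n$ is back in the ground state precisely when
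\begin{equation}
\beta(n)/\alpha(n)=-\beta_0(n)/\alpha_0^*(n).
\label{cond}
\end{equation}
This is a nonlinear interpolation problem, because $\alpha$ depends on all of $\beta$. Its modulus and its phase can, however, be handled separately.

Put $s_n=|\beta_0(n)|$. Let $\ell_n$ be the polynomial of degree $N$ that equals one at $n$ and vanishes at the other points of $S\cup\{0\}$. For real phases $\psi=(\psi_n)$ define
\begin{equation}
\beta_\psi(\lambda)=\sum_{n\in S}s_ne^{i\psi_n}\ell_n(\lambda),
\label{ansatz}
\end{equation}
and let $\alpha_\psi$ be its stable partner from (a). By Eq.~(\ref{det}), the two sides of Eq.~(\ref{cond}) have the same modulus for every $\psi$. It remains to solve
\begin{equation}
\psi_n=\chi_n+\varphi_n(\psi),\qquad n\in S.
\label{fix}
\end{equation}
Here $\chi_n$ is the phase of the right side of Eq.~(\ref{cond}), arbitrary if $s_n=0$, and $\varphi_n$ is the change of $\arg\alpha_\psi$ along the interval $[0,n]$. Each linear factor of $\alpha_\psi$ turns by less than $\pi$, so $|\varphi_n|\le N\pi$.

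The functions $\varphi_n$ are continuous, even where the degree of $\beta_\psi$ drops. To see this, note that the coefficients of $\alpha_\psi$ are bounded, since $|\alpha_\psi|^2=1+|\beta_\psi|^2$ on $[0,1]$. Any limit point of $\alpha_{\psi'}$ as $\psi'\to\psi$ satisfies Eq.~(\ref{det}) with $\beta_\psi$. It therefore has no real zeros, and by Hurwitz's theorem it has none in the upper half plane. It must then equal $\alpha_\psi$.

The right side of Eq.~(\ref{fix}) thus maps the cube $|\psi_n-\chi_n|\le N\pi$ continuously into itself. Brouwer's theorem gives a solution, and (a) gives the kicks.

Fewer kicks do not always suffice. By (a) there is a history for which $\beta_0$ vanishes at exactly $N-1$ points of $S$. Equation (\ref{cond}) then requires a nonzero $\beta$ that vanishes at these points and at $0$, so its degree is at least $N$. This proves our first result.

\smallskip
\noindent(R1) \emph{After any coupling history, at most $N$ kicks return the oscillator exactly to its ground state for any $N$ prescribed positive photon numbers. The number $N$ cannot be lowered.}
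\smallskip

Thus $P_0=1$ for every source supported on $S\cup\{0\}$. In each of these branches the net evolution is a rotation in phase space, so a thermal state of the oscillator is restored too.

For a coherent source we take $S$ to be the $K$ positive integers nearest $\bar n$. Then $K$ kicks give
\begin{equation}
P_0\ge\sum_{n\in S}\rho_n=\mathrm{erf}\big(K/\sqrt{8\bar n}\big)+o(1),\quad \bar n\to\infty .
\label{ach}
\end{equation}
The order $\sqrt{\bar n}$ is necessary already for the collapse of Ref.~\cite{rai}. To show this, keep $\mu$ fixed and constant until $t_0=t_r/3$. The branch $n$ then has
\begin{equation}
c_n\equiv\langle xp+px\rangle=-\tfrac12(\omega_n-\omega_n^{-1})\sin2\omega_nt_0 .
\end{equation}
Its survival probability is its squared overlap with the Gaussian state that the $K$ kicks would carry into the ground state. For that state $\langle xp+px\rangle=\tilde c(n)$, where $\tilde c$ is a real polynomial of degree at most $2K$.

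Let $\Gamma,\tilde\Gamma$ be the two covariance matrices, scaled to unit determinant. The squared overlap is $2[\det(\Gamma+\tilde\Gamma)]^{-1/2}$. Since $\Gamma_{11}\Gamma_{22}=1+c_n^2$ and $\tilde\Gamma_{11}\tilde\Gamma_{22}\ge1$,
\begin{eqnarray}
\det(\Gamma+\tilde\Gamma)&=&2+\Gamma_{11}\tilde\Gamma_{22}+\Gamma_{22}\tilde\Gamma_{11}-2c_n\tilde c\nonumber\\
&\ge&2|c_n|-2c_n\tilde c .
\end{eqnarray}
The squared overlap is therefore at most $\sqrt{2/|c_n|}$ whenever $c_n\tilde c(n)\le0$.

Divide the window $|n-\bar n|\le\bar n^{2/3}$, whose weight tends to one, into consecutive triples. Within a triple the weights agree up to a factor $1+o(1)$, and the phases $2\omega_nt_0$ advance by $2\pi/3+o(1)$. Each triple thus contains a positive and a negative $c_n$ of order $\sqrt{\bar n}$. The polynomial $\tilde c$ changes sign within at most $2K$ triples. In every other triple, one branch has a survival probability that tends uniformly to zero. As $\max\rho_n\sim(2\pi\bar n)^{-1/2}$, every sequence of $K$ kicks obeys
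\begin{equation}
P_0\le\frac23+\frac{2K}{\sqrt{2\pi\bar n}}+o(1).
\label{conv}
\end{equation}
By Eqs.~(\ref{ach}) and (\ref{conv}), the least number of kicks that reaches a fixed $P_0$ strictly between $2/3$ and $1$ is of exact order $\sqrt{\bar n}$.

The shortest sequence may contain strong kicks. A longer one keeps the area moderate. We integrate $\lambda^{-2}\ln\alpha$ around the upper half plane, indenting at the origin, where $\ln\alpha\simeq-iG\lambda/2$. The real part gives
\begin{equation}
G=\frac1\pi\int_{-\infty}^\infty\ln(1+|\beta|^2)\frac{d\lambda}{\lambda^2}.
\label{sum}
\end{equation}
Take $S=\{1,\dots,N\}$. In the spirit of the shifted kernels of Ref.~\cite{fong}, replace $\ell_n(\lambda)$ in Eq.~(\ref{ansatz}) by $\Lambda(\lambda-n)$, where
\begin{equation}
\Lambda(y)=\Big(1-\frac{y^2}{J^2}\Big)^J\prod_{j=1}^J\Big(1-\frac{y^2}{j^2}\Big),\qquad J=2N .
\end{equation}
The values on $S\cup\{0\}$ are unchanged, so the fixed point argument applies with degree $8N$.

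For $|y|\le J<j$, Bernoulli's inequality gives $1-y^2/j^2\ge(1-y^2/J^2)^{J^2/j^2}$. Since $\sum_{j>J}J^2/j^2<J$, Euler's product for the sine yields $|\Lambda(y)|\le|\sin\pi y|/|\pi y|$. Using $n\le|\lambda|+|\lambda-n|$, we obtain
\begin{equation}
|\Lambda(\lambda-n)|\le2|\lambda|/n\qquad(|\lambda|\le N).
\end{equation}
For $|\lambda|>N$ we use $|1-(\lambda-n)^2/j^2|\le4\lambda^2/j^2$ and $J!\ge(J/e)^J$, which give $|\Lambda(\lambda-n)|\le(e\lambda^2/N^2)^{4N}$. Put $\sigma=\sum_ns_n/n$. Then $|\beta|\le2\sigma|\lambda|$ for $|\lambda|\le N$, and the same bound holds elsewhere with the extra factor $(e\lambda^2/N^2)^{4N}$. Equation (\ref{sum}) gives
\begin{equation}
G\le4\sigma+\frac{16N}\pi\int_N^\infty\frac{1+2\ln(\lambda/N)}{\lambda^2}d\lambda=4\sigma+\frac{48}\pi .
\end{equation}
After constant coupling of any duration, $s_n\le\sqrt{\mu n}/2$ by Eq.~(\ref{const}), so $\sigma\le\sqrt{\mu N}$. An exact revival for all $n\le N$ is therefore obtained with at most $8N$ kicks of total area
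\begin{equation}
G\le4\sqrt{\mu N}+16 .
\end{equation}
For comparison, waiting for the first incomplete revival uses the area $\mu t_r=2\pi\sqrt{1+\mu\bar n}$.

\section{OPTIMAL SQUEEZING OF THE SPRING}

At constant coupling, Eq.~(\ref{const}) and convexity give
\begin{equation}
V_x\ge\sum_n\frac{\rho_n}{1+\mu n}\ge\frac1{1+\mu\bar n}
\label{old}
\end{equation}
at all times. We now find the corresponding limit for $K\ge1$ kicks of arbitrary areas and timing, applied to the ground state.

Assume that $\rho_n$ has infinite support and finite moments, and let $\Phi_k$ be its real orthonormal polynomials. In Eq.~(\ref{Vx}), $E$ has degree at most $K$ and $|E(0)|=1$. Writing $E=\sum_{k\le K}d_k\Phi_k$, we have $V_x=\sum_k|d_k|^2$. The Cauchy--Schwarz inequality, applied to $E(0)$, gives
\begin{equation}
V_x\ge V_K\equiv\Big[\sum_{k=0}^K\Phi_k(0)^2\Big]^{-1}.
\label{chr}
\end{equation}
This is the Christoffel function \cite{szego} of the photon distribution at $n=0$.

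The minimizing polynomial is $Q=V_K\sum_{k\le K}\Phi_k(0)\Phi_k$, with $Q(0)=1$ and $\sum_n\rho_nQ(n)^2=V_K$. For $\epsilon>0$ the polynomial $Q^2+\epsilon^2\lambda^2$ is positive on the real axis. It therefore equals $EE^*$ for a stable $E$ of degree at most $K$ with $E(0)=1$. By (b), with $T$ a multiple of $2\pi$, at most $K$ kicks produce $V_x=V_K+\epsilon^2\langle n^2\rangle$. The bound (\ref{chr}) is thus sharp.

For a coherent source the $\Phi_k$ are Charlier polynomials, with $\Phi_k(0)^2=\bar n^k/k!$ \cite{szego}. We arrive at the second result.

\smallskip
\noindent(R2) \emph{The infimum of $V_x$ over all sequences of at most $K$ kicks is $V_K$. For a coherent source,}
\begin{equation}
V_K=\Big[1+\bar n+\frac{\bar n^2}{2!}+\dots+\frac{\bar n^K}{K!}\Big]^{-1}.
\label{VK}
\end{equation}

Thus $V_K\simeq K!/\bar n^K$ for $\bar n\gg K$. As $K$ grows, $V_K$ tends to $e^{-\bar n}$, which no coupling can beat because the branch $n=0$ is never squeezed. For the values $\bar n=25$ and $\mu=0.3$ used in Ref.~\cite{rai}, Eq.~(\ref{old}) gives $V_x\ge1/8.5$, whereas $V_2=1/338.5$ and $V_3\simeq1/2943$. For a classical source of sharp intensity $\bar n$, the choice $Q=1-\lambda/\bar n$ shows that one kick already has infimum zero. The limit (\ref{VK}) is therefore due entirely to photon number fluctuations.

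The lower bound also holds when photons leak out between kicks. Each photon then has an independent random lifetime, and $E$ is a polynomial of degree at most $K$ in the numbers present at the kicks. At fixed initial $n$, its average over the lifetimes is a polynomial in $n$ of degree at most $K$, with modulus one at $n=0$. The average of $|E|^2$ is at least the squared modulus of this polynomial, and Eq.~(\ref{chr}) follows as before.

\section{REVERSAL OF THE BACK REACTION}

The sequences of Sec.~III leave a phase in each branch, so the source is not restored. To remove the back reaction we must control the whole transformation. Let $R(\lambda)\in\mathrm{SL}(2,\mathbb R)$ be the matrix by which the evolution acts on $(x,p)$ for real $\lambda$:
\begin{equation}
R_{11}-iR_{12}=\alpha+\beta^*,\qquad R_{22}+iR_{21}=\alpha-\beta^* .
\label{R}
\end{equation}
The construction in Appendix B gives the following.

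\smallskip
\noindent(R3) \emph{Given photon numbers $0<n_1<\dots<n_N$ and any matrices $X_j\in\mathrm{SL}(2,\mathbb R)$, there are $3(N+1)$ kicks with $R(n_j)=X_j$ for all $j$. For every $\mu>0$, the same is achieved exactly by switching the coupling between $0$ and $\mu$ finitely many times.}
\smallskip

The linear growth in $N$ is optimal. The targets have $3N$ parameters and $K$ kicks have $2K$, so Sard's theorem requires $K\ge3N/2$ for almost all targets.

The matrix $R(n)$ determines $U_n$ only up to a sign \cite{folland}, and these signs would affect the source. We remove them by squaring. Let $H_n=H_0+\mu nx^2/2$ have acted for a time $t_0$, and put $W_n=e^{iH_nt_0/2}$. By (R3) we can realize $U_n=\pm W_0^{-1}W_n$ for $n=0,n_1,\dots,n_N$. We then wait until the duration $T$ of this block makes $T+t_0/2$ a multiple of $4\pi$, so that $e^{-iH_0T}=W_0$. In the Schr\"odinger picture the block is $\pm W_n$. Applying it twice gives
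\begin{equation}
(\pm W_n)^2\,e^{-iH_nt_0}=1 .
\end{equation}
Hence $6(N+1)$ kicks, or finitely many switchings of the original coupling, restore \emph{every} joint state supported on these photon numbers. The oscillator may be thermal, coherent, or initially entangled with the source.

The choice $W_n=e^{-i\pi nH_0/q}$, with $T$ a multiple of $4\pi$, gives instead the operator $\exp(-2\pi i\,a^\dagger aH_0/q)$ on the same subspace. It splits a wave packet into $q$ undistorted rotated copies, labeled by $n$ modulo $q$. Fractional revivals of any order can thus be made exact as well.

The restriction to finitely many photon numbers cannot be replaced by ``all photon numbers.'' Consider any coupling of the class in Sec.~II with $G>0$, and let its bounded part be at most $\mu_{\max}$. For complex $\lambda$ put $\kappa=(1+\mu_{\max}|\lambda|)^{1/2}$. Under $\dot x=p$, $\dot p=-(1+\mu\lambda)x$, the quantity $\kappa|x|+|p|$ grows at a relative rate of at most $\kappa$. Each kick multiplies it by at most $1+g|\lambda|$. So $\alpha$ and $\beta$ are entire functions, bounded by $Ce^{C\sqrt{|\lambda|}}$ for some constant $C$.

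Suppose that $\beta\equiv0$. Then $\alpha$ has no zeros by Eq.~(\ref{det}), and Hadamard's theorem makes it constant. This contradicts $\alpha'(0)=-iG/2$. (The corresponding fact for reflection coefficients is due to Killip and Sims \cite{killip}.) By Jensen's formula, $\beta$ then has only $O(\sqrt r)$ zeros in $|\lambda|\le r$.

\smallskip
\noindent(R4) \emph{For any fixed nonzero coupling of finite duration, the ground state revives exactly for only $O(\sqrt r)$ of the photon numbers $n\le r$, as $r\to\infty$.}
\smallskip

The exponent is sharp, since Eq.~(\ref{const}) with $\mu=1$ and $T=\pi$ gives $\beta(n)=0$ whenever $n+1$ is a square. For a coherent source and an oscillator starting in its ground state, (R4) implies $P_0<1$ once the coupling has acted. The joint state is then also entangled, because a product state would need every branch to agree with the branch $n=0$. This differs from the linear coupling $a^\dagger a\,x$, for which the two systems separate after every mechanical period \cite{linear}.

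To summarize, the collapse of a quantum optical spring can be undone exactly on any finite set of photon numbers, though never on all of them. For the ground state one kick per photon number is the optimal cost, and the squeezing available from $K$ kicks is fixed exactly by the photon statistics. We have neglected damping, except for photon loss in the bound (\ref{chr}). The fixed point arguments establish that the sequences exist but do not give an efficient algorithm for finding them. We have also not bounded the duration of the on-off sequences.

\appendix

\section{CALCULATION OF THE KICKS FROM $\alpha$ AND $\beta$}

We prove (F) by removing one kick at a time. For $K=0$, Eq.~(\ref{det}) gives $\alpha=1$ and $\beta=0$. For $K\ge1$ it shows that $\beta$ also has degree $K$, and that the ratio of leading coefficients $w=\beta_K/\alpha_K$ has modulus one.

The function $\bar w\beta/\alpha$ is analytic in the closed upper half plane. It has modulus below one on the real axis and tends to one at infinity. By the maximum principle its modulus is below one throughout. Hence $\Delta=\alpha-\bar w\beta$ is stable, and
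\begin{equation}
h=(\alpha+\bar w\beta)/\Delta
\end{equation}
has positive real part in that half plane. Since $\Delta$ has degree below $K$, $h$ has a pole at infinity. Positivity of $\mathrm{Re}\,h$ along every ray in the half plane forces
\begin{equation}
h=-ig\lambda+O(1),\qquad g>0 .
\end{equation}
In particular, $\Delta$ has degree $K-1$.

We take $(g,w)$ as the earliest kick and multiply $M$ on the right by its inverse $1-g\lambda Z$. This preserves Eq.~(\ref{det}). With $\tilde h=h+ig\lambda$, the new coefficients are
\begin{eqnarray}
\tilde\alpha&=&\alpha+\tfrac i2g\lambda\Delta=\tfrac12\Delta(\tilde h+1),\nonumber\\
\tilde\beta&=&\beta+\tfrac i2g\lambda w\Delta=\tfrac12w\Delta(\tilde h-1).
\end{eqnarray}
The function $\tilde h$ is analytic and bounded in the closed upper half plane, and $\mathrm{Re}\,\tilde h=\mathrm{Re}\,h>0$ on the real axis. So $\mathrm{Re}\,\tilde h\ge0$ throughout, including at infinity. Thus $\tilde\alpha$ is stable of degree exactly $K-1$, and induction completes the factorization. At each step $g$ and $w$ are given by ratios of nonzero leading coefficients, which proves continuity.

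\section{CONSTRUCTION OF THE SEQUENCES IN (R3)}

\emph{Triangular matrices.} Let $a_j>0$ and real $b_j$ be given for $1\le j\le N$. Put $n_0=0$, $a_0=1$, $b_0=0$, and $e_j=(-1)^j(a_j-ib_j)$. Let $I$ be the polynomial of degree at most $N$ with $I(n_j)=e_j$. For large $\eta>0$ define
\begin{equation}
E=I-i\eta\Pi,\qquad\Pi=\lambda\prod_{j=1}^N(1-\lambda/n_j).
\end{equation}
Then $E(n_j)=e_j$, and the $N+1$ zeros of $E$ are
\begin{equation}
\zeta_j=n_j-\frac{ie_j}{\eta\,\Pi'(n_j)}+O(\eta^{-2}).
\end{equation}
Because $\Pi'(n_j)$ has the sign $(-1)^j$, all of them lie in the lower half plane. By (b), $E$ is produced by $N+1$ kicks.

At $\zeta_j$ we have $i\eta\Pi=I$, and so $E^*=I^*+I$. Equation (\ref{bez}) gives
\begin{equation}
F_0(\zeta_j)=\frac2{I(\zeta_j)+I^*(\zeta_j)}\longrightarrow\frac{(-1)^j}{a_j}\quad(\eta\to\infty).
\end{equation}
These values determine $F_0$, which has degree at most $N$. Hence $F_0(n_j)\to(-1)^j/a_j$. In particular $\mathrm{Im}F_0(0)\to0$, so $F(n_j)$ has the same limit. By Eq.~(\ref{R}),
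\begin{equation}
R(n_j)\longrightarrow(-1)^j\begin{pmatrix}a_j&b_j\\0&1/a_j\end{pmatrix}.
\label{tri}
\end{equation}
The convergence is uniform on compact sets of the parameters $a_j,b_j$. At fixed large $\eta$ the kicks depend continuously on these parameters.

\emph{General matrices.} Delaying all the kicks of a block conjugates $R$ by a rotation. Rotated versions of Eq.~(\ref{tri}) are therefore also available, with an angle common to all $j$. Every $Y\in\mathrm{SL}(2,\mathbb R)$ with $Y_{22}>0$ factors as
\begin{equation}
Y=\begin{pmatrix}1/Y_{22}&Y_{12}\\0&Y_{22}\end{pmatrix}
\begin{pmatrix}1&0\\Y_{21}/Y_{22}&1\end{pmatrix}.
\label{LU}
\end{equation}
The second factor is an upper triangular matrix rotated by $\pi/2$.

Choose orthonormal vectors $u,v$ with $v_2\ne0$ and $(X_ju)_2\ne0$ for all $j$. This excludes only finitely many directions. The matrices $1+\tau_juv^T$ are rotated triangular matrices with a common angle. The $22$ entry of
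\begin{equation}
Y_j=(-1)^jX_j(1-\tau_juv^T)
\end{equation}
is a nonconstant linear function of $\tau_j$, so we can make it positive. Then $X_j=(-1)^{3j}Y_j(1+\tau_juv^T)$. By Eqs.~(\ref{tri}) and (\ref{LU}), three blocks of $N+1$ kicks approximate all the $X_j$. With $u,v,\tau_j$ held fixed, this design works continuously and uniformly for all nearby targets.

\emph{Exactness.} Take local coordinates $y\in\mathbb R^{3N}$ on $\mathrm{SL}(2,\mathbb R)^N$, with the target at $y=0$, and a small closed ball $|y|\le\delta$. Let $f(y)$ be the point reached by the sequence designed for $y$. For large $\eta$, the map $f$ is continuous and $|f(y)-y|<\delta/2$ on the ball. Thus $y\mapsto y-f(y)$ maps the ball into itself. At its Brouwer fixed point $f(y)=0$, so the target is reached exactly with $3(N+1)$ kicks.

\emph{Finite coupling.} Keep $\eta$ fixed and let $\mu>0$. Replace each kick $(g,\theta)$ by a train of $L$ rectangular pulses of height $\mu$ and length $g/(\mu L)<\pi$. The pulses start at successive times equal to $\theta$ modulo $\pi$, and each train ends before the next begins. The matrix of one train is
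\begin{equation}
\Big[1+\frac{g\lambda}LZ(\theta)+O(L^{-2})\Big]^L=1+g\lambda Z(\theta)+O(L^{-1}).
\end{equation}
It is continuous in $(g,w)$, and the error is uniform for bounded $g$ and $\lambda$. For large $L$, the map $f_L$ obtained from the trains is therefore continuous and obeys $|f_L(y)-y|<\delta$ on the ball. The same fixed point argument gives $f_L(y)=0$ for some $y$. This completes the proof of (R3).

\end{document}
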